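# A short proof of the law of large numbers and the annealed central limit theorem for transient random walks on a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main theorems of Roitershtein on transient random walks in a random environment on a strip: the law of large numbers with its speed formula, and the annealed central limit theorem. After finitely many layers, the walk's crossing times coincide with a fixed function of the shifted environment and i.i.d. noise. Both theorems follow from this representation. The proof also shows that one of the four hypotheses of the central limit theorem is unnecessary.

## 1. Introduction

### 1.1. Setting

Let $\omega=(\omega_n)_{n\in\mathbb Z}$ be a stationary sequence, and let $\theta$ denote the shift. Let $p_n,r_n,q_n$ be nonnegative $d\times d$ matrices, given by fixed functions of $\omega_n$, whose sum is stochastic. Given $\omega$, the walk $X_t=(\xi_t,Y_t)$ on $\mathbb Z\times\{1,\dots,d\}$ moves from $(n,i)$ to $(n+1,j)$, $(n,j)$, $(n-1,j)$ with probabilities $p_n(i,j)$, $r_n(i,j)$, $q_n(i,j)$. We call $\xi_t$ the *layer* and $Y_t$ the *height*.

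The walk starts in layer $0$, and $Y_0$ has an arbitrary law $\mu_\omega$, measurable in $\omega$. We write $P_\omega,E_\omega$ for probability and expectation given $\omega$, and $\mathbb P,\mathbb E$ for their averages over $\omega$. Let $T_n$ be the hitting time of layer $n$. The norm $\|\cdot\|$ is the maximum norm on vectors and the corresponding operator norm on matrices, and $\|\cdot\|_s$ is the norm of $L^s(\mathbb P)$.

A *crossing from* $(n,i)$ is a walk started at $(n,i)$ and stopped on reaching layer $n+1$. Let $\eta_n(i,j)$ be the $P_\omega$-probability that it ends at $(n+1,j)$.

**Condition C** of [R] consists of the following.

- (C1) $\omega$ is ergodic.
- (C2) $\log\min_i(p_0\mathbf 1)_i$ and $\log\min_i(q_0\mathbf 1)_i$ are integrable.
- (C3) Almost surely, $p_0$ and $q_0$ have no zero column.
- (C4) Almost surely, all entries of $\eta_0$ are positive.

The theorems are formulated using the stationary sequence of stochastic matrices $\zeta_n=\zeta_0\circ\theta^n$ of Bolthausen and Goldsheid [BG, Theorem 1], which solves
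$$\zeta_n=p_n+r_n\zeta_n+q_n\zeta_{n-1}\zeta_n. \tag{1}$$
Put
$$\gamma_n=\sum_{m\ge0}(r_n+q_n\zeta_{n-1})^m,\qquad a_n=\gamma_nq_n,\qquad b_n=\gamma_n\mathbf 1,\qquad A_k=a_0a_{-1}\cdots a_{1-k},$$
with $A_0=I$. The row sums of $r_n+q_n\zeta_{n-1}$ are $1-(p_n\mathbf 1)_i$, so
$$\|a_n\|,\ \|b_n\|\le 1/\min_i(p_n\mathbf 1)_i<\infty. \tag{2}$$

**Condition D** is that $\lambda:=\lim n^{-1}\log\|a_n\cdots a_1\|<0$ almost surely. We use only its consequence
$$\sum_{n\ge1}\|a_n\cdots a_1\|<\infty\quad\text{a.s.} \tag{3}$$

Finally, the uniform mixing coefficient of the environment is
$$\phi(n)=\sup\{|\mathbb P(A\mid B)-\mathbb P(A)|:\ A\in\sigma(\omega_k:k\ge n),\ B\in\sigma(\omega_k:k\le0),\ \mathbb P(B)>0\}.$$

### 1.2. Results

**Theorem A** ([R, Theorem 2.1]). *Assume Conditions C and D. Then $\pi=\lim_n e_i\eta_{-n}\cdots\eta_{-1}$ exists a.s. and does not depend on $i$. For every $\mu$, almost surely,*
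$$\lim_{t\to\infty}\frac{\xi_t}{t}=\lim_{n\to\infty}\frac n{T_n}=v:=\frac1{\mathbb E\big[\pi\,(b_0+a_0b_{-1}+a_0a_{-1}b_{-2}+\cdots)\big]},$$
*where $1/\infty=0$.*

**Theorem B** ([R, Theorem 2.5], without its hypothesis (iv)). *Assume Condition C and:*

- *(i) for some $\epsilon>0$, a.s. all row sums of $p_0$ exceed $\epsilon$;*
- *(ii) $\limsup_k k^{-1}\log\mathbb E\|A_k\|^2<0$;*
- *(iii) $\sum_n\sqrt{\phi(n)}<\infty$.*

*Then $v>0$, and there is $\sigma>0$ such that, for every $\mu$, $(\xi_t-vt)/\sqrt t\Rightarrow N(0,\sigma^2)$ under $\mathbb P$.*

Hypothesis (ii) is printed in [R] with increasing indices, but it is used there in the form above (see [R, (51)]). The appendix shows that the printed order must be a misprint.

### 1.3. Previous proofs and what is new

The proof of Theorem A in [R] imports the transience criterion and the convergence of products of the $\eta_n$ from [BG]. It then proves ergodicity of an auxiliary Markov chain by a martingale argument, and solves a difference equation by truncation.

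The proof of the central limit theorem in [R] shows that the crossing times are themselves uniformly mixing. This is the long Proposition 5.3, which needs several approximations of exit matrices and the extra hypothesis

- (iv) $\limsup_n n^{-1}\log\mathbb E(c_0\cdots c_{n-1})<0$, where $c_n=1-\max_i\min_j\eta_n(i,j)$.

Separate arguments handle second moments and the initial law.

Goldsheid [G] obtained linear growth of hitting times and a quenched central limit theorem by the method of enlarged environments. Hong and Zhang [HZ] rederived the mean crossing time from a branching structure, referring to [R] for ergodicity. The review in [DG] refers to [R] for the annealed central limit theorem, and I know of no other proof in this generality.

Our construction is coupling from the past [PW] applied to independent crossings. Slonim [S] used this construction, which he calls a *cascade*, together with localized coalescence events, to characterize ballisticity of bounded-jump walks in i.i.d. environments. There the existence of the speed comes from regeneration times, and no central limit theorem is proved. The counting in Lemma 1 is a first-moment form of the decomposition in [HZ]. The conditioning that gives $\sigma>0$ follows [G, R].

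What is new is that the cascade alone yields both theorems in dependent environments, and that (iv) can be deleted. We need no ergodicity proof for an auxiliary chain, no contraction estimate for matrix products, and no mixing estimate for crossing times. All initial laws are treated at once. We use no result of [R], and we use [BG] only to define $\zeta$.

Besides Birkhoff's theorem, we use two textbook facts. The first is that the product of an ergodic shift with an i.i.d. shift is ergodic. The second takes the place of the general mixing central limit theorem quoted in [R, Theorem 5.2].

**Ibragimov's theorem** ([I]; see [B, Theorem 21.1]). *Let $W=(W_n)_{n\in\mathbb Z}$ be a stationary sequence in a standard Borel space, with uniform mixing coefficients satisfying $\sum_n\sqrt{\phi_W(n)}<\infty$. Let $\tau_n=f(\theta^nW)\in L^2$ and $S_n=\tau_0+\dots+\tau_{n-1}$. Suppose that $\sum_k\|\tau_0-f_k\|_2<\infty$ for some $\sigma(W_{-k},\dots,W_k)$-measurable variables $f_k$. Then $\operatorname{Var}(S_n)/n$ has a finite limit $\kappa^2$, and if $\kappa>0$ then $(S_n-n\mathbb E\tau_0)/\sqrt n\Rightarrow N(0,\kappa^2)$.*

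## 2. One crossing

Let $u_n(i)$ be the $P_\omega$-mean duration of a crossing from $(n,i)$.

**Lemma 1.** *Assume (3). Almost surely, crossings are finite, $\eta_n=\zeta_n$, and*
$$P_\omega(\text{a crossing from }(n,i)\text{ visits layer }n-k)\le\|a_n\cdots a_{n-k+1}\|\qquad(k\ge1), \tag{4}$$
$$u_0=\sum_{k\ge0}A_kb_{-k}. \tag{5}$$

*Proof.* Define $\eta_n^{(t)}$ like $\eta_n$, counting only crossings of at most $t$ steps. Then $\eta^{(0)}_n=0$, and conditioning on the first step gives, entrywise,
$$\eta_n^{(t+1)}\le p_n+r_n\eta_n^{(t)}+q_n\eta_{n-1}^{(t)}\eta_n^{(t)}.$$
By (1) and induction on $t$, we get $\eta_n\le\zeta_n$. Define $\hat\gamma_n,\hat a_n,\hat b_n$ like $\gamma_n,a_n,b_n$, with $\eta$ in place of $\zeta$. Then $\hat a_n\le a_n$ and $\hat b_n\le b_n$.

During a crossing from $(n,i)$, the heights at successive visits to layer $n$ form a killed Markov chain with matrix $r_n+q_n\eta_{n-1}$. Hence the mean number of visits to $(n,j)$ is $\hat\gamma_n(i,j)$. It follows that the mean time spent in layer $n$ is $\hat b_n(i)$, and the mean number of steps from layer $n$ to $(n-1,j)$ is $\hat a_n(i,j)$.

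Each such step starts a crossing from $(n-1,j)$, and these crossings account for all the time spent to the left of layer $n$. By the strong Markov property and induction on $k$:

- the mean number of steps from layer $n-k+1$ to layer $n-k$ is $(\hat a_n\cdots\hat a_{n-k+1}\mathbf 1)_i$;
- the mean time spent in layer $n-k$ is $(\hat a_n\cdots\hat a_{n-k+1}\hat b_{n-k})_i<\infty$.

The first statement gives (4). By (3) and stationarity, the right side of (4) tends to $0$ in probability as $k\to\infty$. So a crossing a.s. visits finitely many layers. It spends finite time in each, so it is finite. Thus $\eta_n$ is stochastic, and $\eta_n\le\zeta_n$ forces $\eta_n=\zeta_n$. We may now drop the hats, and summing the second statement over $k\ge0$ gives (5). ∎

## 3. Proof of Theorem A

**Independent crossings.** Let $U_{n,i,t}$, for $n\in\mathbb Z$, $1\le i\le d$ and $t\ge1$, be i.i.d. uniform variables independent of $\omega$. Put
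$$U_n=(U_{n,i,t})_{i,t},\qquad W_n=(p_n,r_n,q_n,U_n).$$
The sequence $W$ is stationary and ergodic.

From every site $(n,i)$ run a crossing $\Gamma_{n,i}$. Its $t$-th step is chosen by a fixed rule from $U_{n,i,t}$ and the transition probabilities at its current site. Given $\omega$, these crossings are independent. Let $\ell_n(i)$ be the duration of $\Gamma_{n,i}$ and $F_n(i)$ its final height. Thus $F_n$ is a random map of $\{1,\dots,d\}$ to itself.

Given $\omega$, draw $y_0$ from $\mu_\omega$ independently of $U$, and set $y_{n+1}=F_n(y_n)$. By the strong Markov property, the concatenation of $\Gamma_{0,y_0},\Gamma_{1,y_1},\dots$ has the law of the walk. We take it to be $X$, so that $T_{n+1}-T_n=\ell_n(y_n)$.

**Coalescence.** By (C4),
$$\mathbb P(F_0\text{ is constant})=\mathbb E\sum_j\prod_i\eta_0(i,j)>0. \tag{6}$$
By ergodicity, a.s. $F_m$ is constant for infinitely many positive and infinitely many negative $m$. For each $n$, choose $m<n$ with $F_m$ constant, and let $Z_n$ be the value of the constant map $F_{n-1}\circ\dots\circ F_m$. This value does not depend on the choice of $m$. Put
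$$\tau_n=\ell_n(Z_n),\qquad S_n=\tau_0+\dots+\tau_{n-1}.$$

Then $\tau_n=f(\theta^nW)$ for a measurable function $f$ that does not depend on $\mu$. Moreover, $y_n=Z_n$ as soon as one of $F_0,\dots,F_{n-1}$ is constant. Hence
$$\text{a.s., }\ T_n-S_n\ \text{ is constant for all large }n. \tag{7}$$
Birkhoff's theorem for nonnegative functions now gives $T_n/n\to\mathbb E\tau_0\in[1,\infty]$ a.s.

**The constant.** Given $\omega$, the variable $F_{-1}\circ\dots\circ F_{-n}(i)$ has law $e_i\eta_{-n}\cdots\eta_{-1}$, and it equals $Z_0$ for all large $n$. So $\pi$ exists and is the $P_\omega$-law of $Z_0$. Given $\omega$, the variables $Z_0$ and $\ell_0$ are independent, since they use $(U_n)_{n<0}$ and $U_0$ respectively. By (5),
$$\mathbb E\tau_0=\mathbb E[\pi u_0]=1/v.$$

**The position.** Let $M_t=\max_{t'\le t}\xi_{t'}$. Then $M_t\to\infty$ and $T_{M_t}\le t<T_{M_t+1}$, so $M_t/t\to v$. The walk moves at most one layer per step, so (7) gives
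$$0\le M_t-\xi_t\le\tau_{M_t}\quad\text{for all large }t. \tag{8}$$

If $v>0$, then $S_n/n$ has a finite limit, so $\tau_n=o(n)$. Then (8) gives $\xi_t/t\to v$.

If $v=0$, use (4) with $k=n$, together with (3) and Borel–Cantelli under $P_\omega$. Only finitely many $\Gamma_{n,i}$ with $n\ge1$ visit layer $0$. Hence $0<\xi_t\le M_t=o(t)$ for all large $t$. ∎

## 4. Proof of Theorem B

Hypothesis (ii) implies (3), because $a_k\cdots a_1$ has the law of $A_k$. So Section 3 applies. We check the hypotheses of Ibragimov's theorem for $\tau_n=f(\theta^nW)$. Below, $C$ and $c$ are positive constants that do not depend on $k$.

**Step 1: $W$ is as mixing as $\omega$.** Let $n\ge1$, $A\in\sigma(W_k:k\ge n)$ and $B\in\sigma(W_k:k\le0)$. These events are independent given $\omega$. Also, $g=P_\omega(A)$ depends only on $(\omega_k)_{k\ge n}$, and $h=P_\omega(B)$ only on $(\omega_k)_{k\le0}$. Write $g=\int_0^11_{\{g>x\}}dx$, and likewise for $h$. The definition of $\phi$ then gives
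$$|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|=|\mathbb E[gh]-\mathbb Eg\,\mathbb Eh|\le\phi(n)\,\mathbb P(B).$$
Thus $\phi_W\le\phi$.

**Step 2: $\tau_0$ is determined by a short window.** Let $n-\Delta_n$ be the leftmost layer visited by $\Gamma_{n,1},\dots,\Gamma_{n,d}$. The variables $W_{n-k},\dots,W_n$ suffice to run these crossings until they leave the layers $n-k,\dots,n$. So they determine whether $\Delta_n\le k$, and on that event they determine $F_n$ and $\ell_n$.

Let $R$ be the least $k\ge1$ such that
$$\Delta_{-k},\dots,\Delta_0\le k\quad\text{and}\quad\text{one of }F_{-k},\dots,F_{-1}\text{ is constant}.$$
Then $\tau_01_{\{R\le k\}}$ is a function of $W_{-2k},\dots,W_0$.

By (4), the first requirement fails with probability at most $(k+1)\,d\,\mathbb E\|A_{k+1}\|$. For the second, consider the events
$$G_n=\{F_n\text{ is constant},\ \Delta_n\le L\}\in\sigma(W_{n-L},\dots,W_n).$$
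By (6), and since $\phi(L)\to0$, we can fix $L$ so large that $\delta:=\mathbb P(G_0)-\phi(L)>0$. By Step 1, each event $G_{2Lj}$ has conditional probability at least $\delta$ given the failure of any finite set of earlier ones. Therefore, using (ii),
$$\mathbb P(R>k)\le(k+1)\,d\,\mathbb E\|A_{k+1}\|+(1-\delta)^{\lfloor k/(2L)\rfloor}\le Ce^{-ck}. \tag{9}$$

**Step 3: a moment bound.** By (i) and (2), $\|A_k\|\le\epsilon^{-k}$. So for $s>2$,
$$\mathbb E\|A_k\|^s\le\epsilon^{-(s-2)k}\,\mathbb E\|A_k\|^2.$$
By (ii), we can fix $s>2$ for which this decays exponentially. Then (5) gives $\|u_0\|\le\epsilon^{-1}\sum_k\|A_k\|\in L^s$. Hence
$$m_k:=\|u_{-k}\|+\dots+\|u_0\|\ge1\quad\text{satisfies}\quad\|m_k\|_s\le Ck\qquad(k\ge1).$$

From any site in the layers $-k,\dots,0$, the $P_\omega$-mean time to reach layer $1$ is at most $m_k$. So the walk gets there within $\lceil2m_k\rceil$ steps with probability at least $1/2$. By the Markov property,
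$$P_\omega\big(\ell_0(i)>j\lceil2m_k\rceil,\ \Delta_0\le k\big)\le2^{-j}\qquad(j\ge0).$$
Since $\tau_0\le\max_i\ell_0(i)$, this gives $E_\omega[\tau_0^s;\,\Delta_0\le k]\le Cm_k^s$. Now $\Delta_0\le R$, so Hölder's inequality and (9) yield
$$\|\tau_01_{\{R=k\}}\|_2\le\|\tau_01_{\{\Delta_0\le k\}}\|_s\ \mathbb P(R=k)^{1/2-1/s}\le Cke^{-ck}.$$

Summing over $k$ shows that $\tau_0\in L^2$, and in particular $v>0$. It also shows that $f_k=\tau_01_{\{R\le k/2\}}$, which is a function of $W_{-k},\dots,W_0$, converges to $\tau_0$ exponentially fast in $L^2$. So Ibragimov's theorem applies.

**Step 4: the variance is positive.** Let $\mathcal H=\sigma(\omega,(F_n)_{n\in\mathbb Z})$. Given $\omega$, the pairs $(F_n,\ell_n)$ are independent. So given $\mathcal H$, the $\ell_n$ are independent, and the conditional law of $\ell_n$ depends only on $(\omega,F_n)$. The $Z_n$ are $\mathcal H$-measurable. Therefore
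$$\operatorname{Var}(S_n)\ge\mathbb E\operatorname{Var}(S_n\mid\mathcal H)=n\,\mathbb E\operatorname{Var}(\tau_0\mid\mathcal H).$$

If the right side vanished, $\tau_0=\mathbb E[\tau_0\mid\mathcal H]$ would be a function of $(\omega,F_0,Z_0)$. It would then take finitely many values under $P_\omega$. But by (C2), no $q_n$ has a zero row. So for every $k$, with positive $P_\omega$-probability, all $d$ crossings from layer $0$ begin with $k$ steps to the left, and then $\tau_0>k$. Hence $\kappa>0$.

**Step 5: conclusion.** By Ibragimov's theorem and (7), for every $\mu$,
$$(T_n-n/v)/\sqrt n\Rightarrow N(0,\kappa^2).$$
Fix $x\in\mathbb R$ and let $n=\lceil vt+x\sqrt t\,\rceil$. Then $(t-n/v)/\sqrt n\to-xv^{-3/2}$ as $t\to\infty$, so
$$\mathbb P(M_t<vt+x\sqrt t\,)=\mathbb P(T_n>t)\longrightarrow\Phi\big(x/(\kappa v^{3/2})\big),$$
where $\Phi$ is the standard normal distribution function.

Finally, $\tau_0\in L^2$ gives $\tau_n=o(\sqrt n)$ a.s., by stationarity and Borel–Cantelli. So (8) gives $M_t-\xi_t=o(\sqrt t)$ a.s. The theorem follows with $\sigma=\kappa v^{3/2}$. ∎

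**Remark.** Condition (C3) and the integrability in (C2) enter only through the definitions of $\zeta$ and $\lambda$. Condition (C4) is otherwise used only in (6), where it suffices that $\eta_0$ have a strictly positive column with positive probability.

## Appendix: the order of the product in (ii)

This example is not used above. It shows that [R, Theorem 2.5] would be false if (ii) were read literally with $a_0a_1\cdots a_{n-1}$, even assuming Condition D and (iv).

Take $d=10$. Let $J_n$ be uniform on $\{1,\dots,10\}$, and let $\beta_n$ equal $2/3$ with probability $2/5$ and $1/3$ otherwise, all independently. Let $\nu_n$ be the row vector with entry $0.91$ at $J_n$ and $0.01$ elsewhere. Let $x_n$ be the column vector with entries $0.01$ off $J_n$, its remaining entry being chosen so that $\nu_nx_n=\beta_n$. Set
$$q_n=x_n\nu_{n-1},\qquad r_n=0,\qquad p_n=(\mathbf 1-x_n)\nu_{n+1}.$$
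This environment is finitely dependent, and
$$\zeta_n=\mathbf 1\nu_{n+1},\qquad a_n=\frac{x_n\nu_{n-1}}{1-\beta_n}.$$

With $\rho_n=\beta_n/(1-\beta_n)$, we have $\lambda=\mathbb E\log\rho_0<0$. Lemma 1 gives $\eta_n=\zeta_n$, so Conditions C and D and hypotheses (i), (iii) and (iv) hold. Also
$$\|a_0a_1\cdots a_{n-1}\|\le3^n\prod_{k=1}^{n-1}\nu_{k-2}x_k.$$
Each factor in the product is at most $1$, and is at most $0.02$ unless $J_{k-2}=J_k$. These coincidences are independent and have probability $0.1$. Hence
$$\mathbb E\|a_0a_1\cdots a_{n-1}\|^2\le9^n(0.1004)^{n-1},$$
which decays exponentially.

However, $\pi=\nu_0$ and $\mathbb E[\pi A_kb_{-k}]\ge\mathbb E[\pi A_k\mathbf 1]=(\mathbb E\rho_0)^k=1.1^k$, so $v=0$. Since $\xi_t>0$ eventually, $\xi_t/\sqrt t$ cannot converge to a nondegenerate centred normal law.
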